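\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{On the rank of the index pairing and the degeneracy of gapped spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
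Dadarlat asked whether the K-homology group of a separable nuclear C*-algebra is finitely generated modulo each neighborhood of zero. A positive answer would force certain infinite matrices of indices to have finite rank. We prove this finite rank property, without the universal coefficient theorem, for pairs of nuclear residually finite dimensional C*-algebras attached to gapped spin chains of bounded local dimension. We also show that the ground state degeneracy of every gapped frustration-free chain, translation invariant or not, is computed exactly by a product of integer matrices. The matrices come from a finite list which depends only on the local dimension and the gap. In the translation invariant case it follows that the degeneracies have a rational generating function, and that the possible residual entropies are precisely the entropies of shifts of finite type.
\end{abstract}

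\noindent\emph{Keywords:} KK-theory, nuclear C*-algebras, spectral gap, transfer operators

\section{Introduction}

Let $A$ and $D$ be C*-algebras and let $z\in K_0(A\ot D)$, where $\ot$ is the minimal tensor product. Finite dimensional representations $\pi$ of $A$ and $\sigma$ of $D$ determine an integer
$$z(\pi,\sigma)=(\pi\ot\sigma)_*(z).$$
We call the matrix formed by these integers the \emph{index matrix} of $z$. It has finite rank if $z$ is a sum of products of K-theory classes of $A$ and $D$. In general its rank can be infinite (Example~\ref{kazhdan}).

The rank is governed by the topology of $K^0(A)=KK(A,\C)$. Dadarlat \cite{Dad} described this topology by an invariant pseudometric. He showed that if $A$ satisfies the universal coefficient theorem (UCT), then
\begin{equation}\tag{FG}
\text{for every $\delta>0$, $K^0(A)$ has a finitely generated $\delta$-dense subgroup.}
\end{equation}
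This is the input from KK-theory in his embedding of exact residually finite dimensional C*-algebras in the CAR algebra. His paper closes with two questions. The first, on the total disconnectedness of the KL-groups, has a positive answer; see \cite{WY} and \cite[Prop.~6.6]{Jai}. The second asks whether every separable nuclear C*-algebra satisfies (FG). It appears to be open. The later embedding theorem of Schafhauser \cite{Sch,Sch2} still assumes the UCT, and the UCT for nuclear algebras is unknown even with coefficients in $\C$ \cite{STW}.

Condition (FG) implies that all index matrices have finite rank. In this paper we study this consequence in a setting where it becomes a problem of finite dimensional linear algebra. Consider finite dimensional Hilbert spaces $V_i$, projections $h_i$ on $V_i\ot V_{i+1}$, and the Hamiltonian $H=\sum h_i$. The vectors in $\ker H$ are the frustration-free ground states of this spin chain, and $\dim\ker H$ is its \emph{degeneracy}. The chain is \emph{$\gamma$-gapped} if the Hamiltonians of its subintervals have no spectrum in $(0,\gamma)$. Each half of an infinite gapped chain gives a nuclear residually finite dimensional C*-algebra, which we call its edge algebra. The degeneracies of the intervals that cross the cut form an index matrix for these two algebras. Thus the UCT makes a prediction about the dimensions of kernels of finite matrices (Cor.~\ref{prediction}).

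We prove this prediction for all chains of bounded local dimension, in a form which is uniform over all such chains. Our results are as follows.

(i) For given $d$ and $\gamma$ there are finitely many integer matrices, and integer vectors $\alpha$ and $\beta$, such that every $\gamma$-gapped chain with $\dim V_i\le d$ satisfies
$$\dim\ker H=\alpha M_1M_2\cdots M_m\beta .$$
Here $M_j$ is taken from the finite list and is determined by the interaction in the $j$-th window of a fixed length (Thm.~\ref{transfer}). No translation invariance is assumed, and the degeneracy may be exponentially large.

(ii) For a translation invariant gapped chain, the series $\sum_n(\dim\ker H_{[1,n]})\,t^n$ is rational. The exponential growth rates that occur are exactly the weak Perron numbers (Cor.~\ref{rational}). Without a gap the series can be irrational \cite{She}.

(iii) If $E$ and $E'$ are edge algebras of gapped chains of bounded local dimension, then the index matrix of every class in $K_0(E\ot E')$ has finite rank on the defining representations of $E$ and $E'$ (Thm.~\ref{kunneth}).

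We do not settle Dadarlat's question or the UCT problem. Statement (iii) concerns the integers $z(\pi,\sigma)$ and not the classes themselves, and we do not know whether edge algebras satisfy (FG).

Exact descriptions of the degeneracy were previously available in special situations. These include commuting interactions \cite{BV}, generic interactions of small rank \cite{Mov}, chains of qubits \cite{BG} and Temperley--Lieb chains \cite{FN}. We know of no earlier formula that assumes only a gap. Statement (ii) is a quantum counterpart of Manning's rationality theorem \cite{Man}, whose proof uses Markov partitions. No such partitions are available here.

The proof has an analytic part and an arithmetic part. We first allow non-selfadjoint boundary conditions, which form a free domain in the sense of \cite{AM}. Adding a block of sites maps this domain strictly inside itself, so the corresponding transfer operators are compact. This follows Ruelle's idea for analytic expanding maps \cite{Rue}, and the algebras involved resemble the algebras of small curvature in \cite{Pus}. We then show that an integer matrix generated by finitely many compact operators has finite rank (Thm.~\ref{borel}). This is a version, for several noncommuting operators, of the rationality criterion of Borel \cite{Bor} that Dwork used in \cite{Dwo}.

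\section{Gapped chains and their edge algebras}

In this section we express the gap as a property of the ground state projections, and we use that property to construct nuclear C*-algebras.

Let $V_i$ be nonzero finite dimensional Hilbert spaces indexed by an interval of $\Z$, finite or not. For a finite subinterval $I$ put $V_I=\bigotimes_{i\in I}V_i$. An operator on $V_I$ is identified with its ampliation to any larger tensor product.

\begin{definition}
A \emph{system} is a family of projections $P_I$ on $V_I$ such that $P_\emptyset=1$ and $P_J\le P_I$ whenever $I\subset J$. Its \emph{modulus} is the function
$$\mu(\ell)=\sup\{\|P_IP_J-P_{I\cup J}\|:\ |I\cap J|\ge\ell\},\qquad \ell\ge1 .$$
\end{definition}

If $\dim V_i\le d$ for all $i$, we embed $V_i$ in $\C^d$ and extend the $P_I$ by zero. This changes neither their ranges nor the modulus.

A \emph{chain} is a family of projections $h_i$ on $V_i\ot V_{i+1}$. Put $H_I=\sum_{i,i+1\in I}h_i$. The projections $P_I$ onto $\ker H_I$ form a system. The chain is \emph{$\gamma$-gapped} if no $H_I$ has spectrum in $(0,\gamma)$. Interactions of finite range with positive terms of norm at most one reduce to this form. One groups consecutive sites and replaces the sum of the terms acting within two adjacent groups by its range projection.

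The modulus goes back to \cite{FNW}. The next lemma is known \cite{KL}, and we include the short proof.

\begin{lemma}\label{gap}
The system of a $\gamma$-gapped chain satisfies $\mu(2m)\le(1+\gamma/4)^{-m/2}$.
\end{lemma}

\begin{proof}
We may assume that $I=[1,b]$ and $J=[a,n]$ with $b-a+1\ge2m$. Let $P=P_{[1,n]}$ and
$$T=\prod_{i\text{ odd}}(1-h_i)\prod_{i\text{ even}}(1-h_i),\qquad 1\le i<n .$$
The detectability lemma \cite{AAV} states that $\|T-P\|\le(1+\gamma/4)^{-1/2}$. Since $TP=PT=P$, we have $\|T^m-P\|\le(1+\gamma/4)^{-m/2}$.

The operator $T^m$ is a product of $2m$ layers of commuting factors. In the $t$-th layer, call the factor $1-h_i$ \emph{left} if $i\le b-t$ and \emph{right} otherwise. A right factor commutes with all left factors in the same or in later layers. Hence $T^m=XY$, where $X$ is a product of left factors and $Y$ is a product of right factors. Left factors are supported in $I$ and right factors in $J$, so $P_IX=P_I$ and $YP_J=P_J$. It follows that $P_IP_J-P=P_I(T^m-P)P_J$.
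\end{proof}

Now consider a system on $\{1,2,\dots\}$ with $\mu(\ell)\to0$. Write $P_n=P_{[1,n]}$ and let $G_n$ be its range, with $G_0=\C$. We view $B(G_n)$ as the corner $P_nB(V_{[1,n]})P_n$. For $x=(x_n)\in\prod_{n\ge0}B(G_n)$ put
$$\omega_x(r)=\sup_{n\ge r}\|x_n-P_nx_r\| .$$
The \emph{edge algebra} $E$ consists of all $x$ such that $\omega_x(r)\to0$ and $\omega_{x^*}(r)\to0$ as $r\to\infty$. We write $\pi_n(x)=x_n$. In the translation invariant case the spaces $G_n$ form a subproduct system \cite{SS}, and inductive limits of this type were considered in \cite{And}.

\begin{proposition}\label{edge}
$E$ is a separable unital nuclear C*-algebra, and the finite dimensional representations $\pi_n$ separate its points.
\end{proposition}

\begin{proof}
The set $E$ is a closed selfadjoint subspace which contains the unit $(P_n)$. It is an algebra because
$$x_ny_n-P_nx_ry_r=x_n(y_n-P_ny_r)+(x_n-P_nx_r)y_r .$$
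Define a unital completely positive map $\Psi_r$ on $\bigoplus_{n\le r}B(G_n)$ by
$$\Psi_r(y)_n=y_n\quad(n\le r),\qquad \Psi_r(y)_n=P_ny_rP_n\quad(n>r).$$
Let $x=\Psi_r(y)$ and $n\ge s>r$. Since $P_{[r+1,n]}$ dominates $P_n$ and commutes with $y_r$, we have $P_nx_s=P_ny_rP_{[r+1,n]}P_s$. Thus $\omega_x(s)\le\|y\|\mu(s-r)$, and $\Psi_r$ takes values in $E$. Finally, for any $x\in E$,
$$\|x-\Psi_r(x_0,\dots,x_r)\|\le\omega_x(r).$$
Hence $E$ is separable and nuclear. The last assertion holds by construction.
\end{proof}

A system on $\Z$ with $\mu(\ell)\to0$ has two edge algebras. The first, $E$, comes from the sites $1,2,\dots$. The second, $E'$, comes from the sites $0,-1,\dots$, and we denote the associated objects by $P'_n$, $\pi'_n$, $\Psi'_r$.

\begin{lemma}\label{junction}
There is a projection $p\in E\ot E'$ with $(\pi_n\ot\pi'_{n'})(p)=P_{[1-n',n]}$ for all $n,n'\ge0$.
\end{lemma}

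\begin{proof}
Fix $r\ge1$ and put $K=[1-n',n]\cap[1-r,r]$. Two applications of the definition of $\mu$ give
$$\|P_{[1-n',n]}-P'_{n'}P_KP_n\|\le2\mu(r).$$
The estimate persists after compression by $P'_{n'}P_n$. The compressed operators are the components of $(\Psi_r\ot\Psi'_r)(y)$, where $y=(P_{[1-b,a]})_{a,b\le r}$. The representations $\pi_n\ot\pi'_{n'}$ separate the points of $E\ot E'$. So these elements converge to the required projection as $r\to\infty$.
\end{proof}

\section{The topology of $K^0(A)$ and the rank of the index pairing}

In this section we relate (FG) to index matrices. Let $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$. By \cite[Thm.~3.5]{Dad}, a sequence $(x_n)$ tends to zero in $K^0(A)$ if and only if there is $y\in KK(A,C(\bar{\mathbb N}))$ with $y(n)=x_n$ and $y(\infty)=0$.

\begin{proposition}\label{FGrank}
Let $A$ and $D$ be separable and suppose that $A$ satisfies (FG). Then the index matrix of every $z\in K_0(A\ot D)$ has finite rank.
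\end{proposition}

\begin{proof}
Consider the homomorphism $K^0(A)\to K_0(D)$ given by $x\mapsto z\ot_Ax$. Suppose that $x_n\to0$ and take $y$ as above. The algebra $C(\bar{\mathbb N})\ot D$ is an inductive limit of finite sums of copies of $D$. So the value of $z\ot_Ay\in K_0(C(\bar{\mathbb N})\ot D)$ at $n$ is eventually equal to its value at $\infty$. That is, $z\ot_Ax_n=0$ for large $n$.

The kernel of our homomorphism therefore contains a ball about zero. By (FG), its image is finitely generated. The conclusion follows since $z(\pi,\sigma)=\sigma_*(z\ot_A[\pi])$.
\end{proof}

Together with Lemma~\ref{gap}, Proposition~\ref{edge} and Lemma~\ref{junction}, this gives:

\begin{corollary}\label{prediction}
Suppose that every separable nuclear C*-algebra satisfies (FG). Then for every gapped chain on $\Z$ the matrix $(\dim\ker H_{[1-n',n]})_{n,n'\ge0}$ has finite rank.
\end{corollary}

\begin{example}\label{kazhdan}
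Nuclearity cannot be omitted from Dadarlat's question. Let $\Gamma=SL_3(\Z)$ and $A=C^*(\Gamma)$. Let $z\in K_0(A\ot A)$ be the class of the image of the Kazhdan projection under the map $g\mapsto g\ot g$. For irreducible finite dimensional $\pi$ and $\sigma$, the number $z(\pi,\bar\sigma)$ is $1$ if $\pi\cong\sigma$ and $0$ otherwise. There are infinitely many such representations. Hence the index matrix of $z$ has infinite rank, and $A$ fails (FG).
\end{example}

\section{Integer matrices generated by compact operators}

This section contains the arithmetic part of the argument. For a family of operators $(S_a)$ and a word $u=a_1\cdots a_n$ we write $S_u=S_{a_1}\cdots S_{a_n}$ and $|u|=n$. The empty word gives the identity.

\begin{theorem}\label{borel}
Let $(S_a)$ and $(S'_b)$ be finite families of compact operators on Banach spaces $X$ and $X'$. Let $v\in X$, $v'\in X'$, and let $B$ be a bounded bilinear form on $X\times X'$. Suppose that all the numbers
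$$r(u,w)=B(S_uv,S'_wv')$$
are integers. Then the matrix $r$ has finite rank.
\end{theorem}

\begin{proof}
We regard the spaces as real and replace $B$ by its real part. Let $X_n$ be the span of the vectors $S_uv$ with $|u|\le n$, and define $X'_n$ in the same way. After passing to closed invariant subspaces, we may assume that $\bigcup X_n$ and $\bigcup X'_n$ are dense. By compactness,
$$\delta_n=\max_a\sup_{\|x\|\le1}\dist(S_ax,X_n)\longrightarrow0 .$$
The corresponding numbers $\delta'_n$ also tend to zero.

We first show that the group
$$\Lambda=\{\psi\in(X')^*:\ \psi(S'_wv')\in\Z\text{ for all }w\}$$
is discrete. Fix $n$ with $\delta'_n\le1$. Choose $c>0$ such that $c\|S'_wv'\|\le1$ whenever $|w|\le n$. Suppose that $\psi\in\Lambda$ and $\|\psi\|<c$. By integrality, $\psi$ vanishes on $X'_n$. Therefore $\|\psi\circ S'_b\|\le\delta'_n\|\psi\|<c$ for every $b$, and clearly $\psi\circ S'_b\in\Lambda$. By induction, each $\psi\circ S'_w$ vanishes on $X'_n$, and in particular at $v'$. So $\psi=0$. Thus the nonzero elements of $\Lambda$ have norm at least $c$.

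Next, for $n\ge1$ let
$$D_n=\max_{|u|=n}\dist(S_uv,X_{n-1}).$$
If $y\in X_{n-1}$, then $S_aS_uv=S_a(S_uv-y)+S_ay$ and $S_ay\in X_n$. Hence $D_{n+1}\le\delta_nD_n$. It follows that $D_n=O(\rho^n)$ for every $\rho>0$.

The functionals $\psi_u=B(S_uv,\cdot\,)$ belong to $\Lambda$. Suppose that $r$ has infinite rank, so that they span an infinite dimensional space. List the words by increasing length, and keep a word only if its functional is linearly independent of the earlier ones. We obtain independent functionals $\psi_1,\psi_2,\dots$ coming from words of lengths $n_i\to\infty$. If the alphabet has $g$ letters, then $i\le(g+1)^{n_i}$. Let $y_i$ be a point of the span of $\psi_1,\dots,\psi_{i-1}$ nearest to $\psi_i$, and put $d_i=\|\psi_i-y_i\|>0$. For $n_i\ge1$ we have $d_i\le\|B\|D_{n_i}$. Consequently $i\,d_i\to0$.

Give the span of $\psi_1,\dots,\psi_N$ the volume for which the lattice $\bigoplus_{i\le N}\Z\psi_i$ has covolume one. The closed ball of radius $c/2$ in this space contains the points $\pm c(\psi_i-y_i)/2d_i$. Their convex hull has volume
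$$\frac{2^N}{N!}\prod_{i\le N}\frac{c}{2d_i}=\prod_{i\le N}\frac{c}{i\,d_i},$$
which exceeds $2^N$ for large $N$. By Minkowski's convex body theorem, the ball contains a nonzero element of $\Lambda$. This is a contradiction.
\end{proof}

\section{Boundary conditions and compact transfer operators}

In this section we construct the operators to which Theorem~\ref{borel} will be applied. We fix a finite dimensional Hilbert space $W$ and the constants
$$\eta=10^{-2},\qquad\kappa=10^{-3},\qquad\ep=10^{-4}.$$

If $h$ is an element of a unital Banach algebra with $\|h^2-h\|\le1/8$, put
$$\chi(h)=\tfrac12+(h-\tfrac12)\bigl(1+4(h^2-h)\bigr)^{-1/2}.$$
This is the Riesz idempotent of $h$ for the half plane $\operatorname{Re}\lambda>1/2$. It depends continuously on $h$ and is respected by continuous homomorphisms. The binomial series gives
\begin{equation}\label{chi}
\|\chi(h)-h\|\le4(\|h\|+\tfrac12)\,\|h^2-h\| .
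\end{equation}
We also use the following identity, valid for idempotents $q$ and $p$:
\begin{equation}\label{square}
(qpq)^2-qpq=-qp(1-q)pq=[q,p]^2q .
\end{equation}

\begin{definition}
Let $e$ be a projection on $W\ot W$. An \emph{$e$-boundary} is a pair $(\HH,q)$, where $\HH$ is a Hilbert space and $q$ is an idempotent on $W\ot\HH$, not necessarily selfadjoint, such that
$$\|q\|\le2\quad\text{and}\quad\|[q,e]\|\le\eta\ \text{ on }W\ot W\ot\HH .$$
An ordered pair $(e',e)$ of projections on $W\ot W$ is \emph{compatible} if $\|[e'\ot1,1\ot e]\|\le\kappa$.
\end{definition}

The next lemma attaches one more copy of $W$ to a boundary. Both of the defining bounds improve by a definite factor. For the first bound it is essential to pass to the range of $q$.

\begin{lemma}\label{step}
Let $(\HH,q)$ be an $e$-boundary. Let $\KK=q(W\ot\HH)$, with the inherited inner product, and let $h$ be the restriction of $qe$ to $W\ot\KK$. Then $q'=\chi(h)$ is defined. Whenever $(e',e)$ is compatible,
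$$\|q'\|\le\tfrac23\cdot2,\qquad\|[q',e']\|\le\tfrac23\,\eta .$$
\end{lemma}

\begin{proof}
For $\xi\in W\ot\KK$ we have $h\xi=e\xi+[q,e]\xi$. Hence $\|h\|\le1+\eta$. By \eqref{square}, $\|h^2-h\|\le\eta^2$, and \eqref{chi} gives $\|q'-h\|\le7\eta^2$. So $\|q'\|\le1+\eta+7\eta^2\le4/3$.

On $W\ot W\ot W\ot\HH$ the operators $e'$ and $q$ act on different factors. Thus $[h,e']$ is a restriction of $q[e,e']$, and
$$\|[q',e']\|\le2\kappa+14\eta^2\le\tfrac23\eta .\qedhere$$
\end{proof}

We call $(\KK,q')$ the \emph{successor} of $(\HH,q)$.

Let $k=\dim W$. Consider the free unital algebra on the entries of a $k\times k$ matrix $X$ and a $k^2\times k^2$ matrix $Y$. Give it, and the matrices over it, the supremum of the norms over all Hilbert space representations with $\|X\|\le1$ and $\|Y\|\le1$. The completion is an operator algebra $\mathcal F$.

Put $q=2X$. Let $\A_e$ be the quotient of $\mathcal F$ by the closed ideal generated by the entries of
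$$q^2-q\qquad\text{and}\qquad[q,e]-\eta Y .$$
Every $e$-boundary $(\HH,q)$ defines a unital contractive representation of $\A_e$ on $\HH$. In particular $\A_e\neq0$, since $(\C,1_W)$ is an $e$-boundary.

A quotient of an operator algebra by a closed two-sided ideal is completely isometrically isomorphic to an operator algebra \cite{BRS}. We may therefore regard $\A_e$ as a unital subalgebra of some $B(\HH_e)$. Then the canonical element $q\in B(W)\ot\A_e$ is itself an $e$-boundary. We call it the \emph{universal} one.

\begin{proposition}\label{compact}
If $(e',e)$ is compatible, then there is a compact operator $L_{e',e}:\A_{e'}\to\A_e$ with the following property. Let $\rho$ be the representation of $\A_e$ defined by a finite dimensional $e$-boundary, and let $\rho'$ be the representation of $\A_{e'}$ defined by its successor. Then
$$\Tr\rho'(a)=\Tr\rho(L_{e',e}\,a),\qquad a\in\A_{e'} .$$
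\end{proposition}

\begin{proof}
For $|\zeta|\le1$, the substitution $(X,Y)\mapsto(\zeta X,\zeta Y)$ defines a contractive endomorphism $\theta_\zeta$ of $\mathcal F$. Averaging $\zeta^{-j}\theta_\zeta$ over the unit circle gives a contractive projection $\Phi_j$ onto the finite dimensional space of homogeneous polynomials of degree $j$. Hence
$$\theta_{2/3}=\sum_{j\ge0}(2/3)^j\Phi_j$$
is compact.

Let $(\KK,q')$ be the successor of the universal $e$-boundary, and let $\sigma:\A_{e'}\to B(\KK)$ be the associated representation. By Lemma~\ref{step}, its pullback to $\mathcal F$ sends $X$ and $Y$ to matrices of norm at most $2/3$. This pullback is therefore $\theta_{2/3}$ followed by a contractive representation. So it is compact, and so is $\sigma$.

Let $\mathcal C=q(B(W)\ot\A_e)q$. For $x\in\mathcal C$ we have $\|x|_\KK\|\le\|x\|\le2\|x|_\KK\|$. Thus restriction identifies $\mathcal C$ with a closed unital subalgebra of $B(\KK)$, with an equivalent norm. This subalgebra contains the entries of $q'=\chi(qeq)$, and hence the range of $\sigma$. We obtain a compact homomorphism
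$$\Theta:\A_{e'}\to\mathcal C\subset B(W)\ot\A_e,\qquad\Theta(1)=q .$$
Set $L_{e',e}=(\Tr_W\ot\mathrm{id})\circ\Theta$.

Now let $\rho$ come from a finite dimensional boundary $(\HH,q_\rho)$. The homomorphism $(\mathrm{id}\ot\rho)\circ\Theta$ sends $1$ to $q_\rho$. Its values therefore vanish on the kernel of $q_\rho$ and preserve its range. On the range it agrees with $\rho'$ on the generators, and hence everywhere. Taking traces completes the proof.
\end{proof}

A word $w=e_1\cdots e_m$ in projections on $W\ot W$ is \emph{compatible} if each pair $(e_i,e_{i+1})$ is. For such words we define projections $q_w$ on $W^{\ot(m+1)}$, and spaces $\HH_w$, by
$$q_\emptyset=1_W,\quad\HH_\emptyset=\C,\qquad q_{ew}=\chi(q_w\,e\,q_w),\quad\HH_{ew}=\operatorname{ran}q_w .$$
Here $e$ acts on the first two factors and $q_w$ on all but the first. Lemma~\ref{step} shows by induction that the definition makes sense. It also shows that, if $ew$ is compatible, then $(\HH_w,q_w)$ is an $e$-boundary with successor $(\HH_{ew},q_{ew})$. Let $\rho_{e,w}$ be the corresponding representation of $\A_e$. Note that $q_w$ depends continuously on the letters of $w$.

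Fix a finite set $\EE$ of projections on $W\ot W$ which contains $0$ and is $\ep/2$-dense in the set of all projections. Put $\XX=\bigoplus_{e\in\EE}\A_e$. For a word $w$ in $\EE$, define $\varphi_w\in\XX^*$ by
$$\varphi_w|_{\A_e}=\begin{cases}\Tr\circ\rho_{e,w}&\text{if $ew$ is compatible,}\\0&\text{otherwise.}\end{cases}$$
For $e\in\EE$, let $K_e:\XX\to\A_e\subset\XX$ be equal to $L_{e',e}$ on $\A_{e'}$ when $(e',e)$ is compatible, and to zero on the other summands. By Proposition~\ref{compact}, the operators $K_e$ and their adjoints are compact, and
\begin{equation}\label{orbit}
\varphi_{ew}=\varphi_w\circ K_e=K_e^*\varphi_w\qquad\text{for all $e$ and $w$.}
\end{equation}

It remains to compare this recursion with actual ground state projections.

\begin{lemma}\label{actual}
Consider a system with $V_i=\C^d$ and $\mu(\ell)\le\ep$, and let $W=(\C^d)^{\ot\ell}$. Let $B_0,\dots,B_m$, with $m\ge1$, be consecutive intervals of length $\ell$, and put $f_j=P_{B_{j-1}\cup B_j}$.

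(a) Any word $g_1\cdots g_m$ of projections with $\|g_j-f_j\|\le2\ep$ is compatible.

(b) $q_{f_1\cdots f_m}=P_{B_0\cup\dots\cup B_m}$.

(c) A word $e_1\cdots e_m$ with $\|e_j-f_j\|\le\ep$ is joined to $f_1\cdots f_m$ by a continuous path of words as in (a).
\end{lemma}

\begin{proof}
Both $f_jf_{j+1}$ and $f_{j+1}f_j$ are within $\ep$ of $P_{B_{j-1}\cup B_j\cup B_{j+1}}$. Hence $\|[g_j,g_{j+1}]\|\le2\ep+8\ep=\kappa$, which proves (a).

Part (b) is clear for $m=1$. For $m\ge2$ let $P=P_{B_1\cup\dots\cup B_m}$ and $\tilde P=P_{B_0\cup\dots\cup B_m}$. The operator $Pf_1P$ is the identity on the range of $\tilde P$, and
$$Pf_1P-\tilde P=(Pf_1-\tilde P)(f_1P-\tilde P)$$
has norm at most $\ep^2$. So $\chi(Pf_1P)=\tilde P$, and (b) follows by induction.

For (c), use the paths $t\mapsto\chi((1-t)e_j+tf_j)$.
\end{proof}

\section{The finite rank theorems and applications}

We begin with the formula for the degeneracy. A finite chain can be extended by one dimensional sites with zero interaction, and this changes neither its gap nor its degeneracy. So there is no loss in assuming that the length is a multiple of a given integer.

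\begin{theorem}\label{transfer}
Let $d\ge1$ and $\gamma>0$. Choose $\ell=2n$ with $(1+\gamma/4)^{-n/2}\le\ep$, put $W=(\C^d)^{\ot\ell}$, and let $\EE$ be as above. There are an integer $R$, matrices $M(e)\in M_R(\Z)$ for $e\in\EE$, a row $\alpha\in\Z^R$ and a column $\beta\in\Z^R$ with the following property.

Consider any $\gamma$-gapped chain with $\dim V_i\le d$ on a union of consecutive intervals $B_0,\dots,B_m$ of length $\ell$, where $m\ge1$. Choose $e_j\in\EE$ with $\|e_j-P_{B_{j-1}\cup B_j}\|\le\ep$. Then
$$\dim\ker H=\alpha\,M(e_1)M(e_2)\cdots M(e_m)\,\beta .$$
\end{theorem}

\begin{proof}
For a word $w$ in $\EE$, put $s(w)=\rank q_w$ if $w$ is compatible, and $s(w)=0$ otherwise. By Lemmas~\ref{gap} and~\ref{actual}, and since rank is constant along paths of projections,
$$\dim\ker H=s(e_1\cdots e_m).$$

Let $x=(\Tr_W\ot\mathrm{id})(q)$, an element of the summand $\A_0$ of $\XX$ indexed by the zero projection. The word $0w$ is compatible exactly when $w$ is, so $s(w)=\varphi_w(x)$ for all $w$. Let $\bar u$ denote the word $u$ read backwards. By \eqref{orbit},
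$$s(uw)=\varphi_w(K_{\bar u}\,x),$$
and $\varphi_w$ is obtained from $\varphi_\emptyset$ by applying the operators $K_e^*$ along $w$. We apply Theorem~\ref{borel} to the duality between $\XX$ and $\XX^*$. It shows that the matrix $(s(uw))_{u,w}$ has finite rank.

Let $\Gamma$ be the group generated by the integer valued functions $s_w:u\mapsto s(uw)$. These span a finite dimensional space, so restriction to a suitable finite set of words is injective on $\Gamma$. Hence $\Gamma\cong\Z^R$ for some $R$. The formula $(M(e)g)(u)=g(ue)$ defines an endomorphism of $\Gamma$ with $M(e)s_w=s_{ew}$. Take $\beta=s_\emptyset$, and let $\alpha$ be evaluation at the empty word. Then $\alpha M(e_1)\cdots M(e_m)\beta=s(e_1\cdots e_m)$.
\end{proof}

\begin{remark}
For fixed $d$ and $\gamma$, the exact degeneracy can thus be computed in polynomial time. One diagonalizes the Hamiltonians of windows of length $2\ell$ to a fixed accuracy, and then multiplies integer matrices of a fixed size. The proof gives no estimate for $R$.
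\end{remark}

A \emph{weak Perron number} is a real algebraic integer $\lambda\ge1$ whose conjugates all have modulus at most $\lambda$. By results of Lind \cite{Lin} and Boyd \cite{Boy}, these are precisely the nonzero spectral radii of nonnegative integer matrices. Equivalently, their logarithms are the entropies of nonempty shifts of finite type.

\begin{corollary}\label{rational}
Let $h$ be a projection on $\C^d\ot\C^d$ whose translates form a $\gamma$-gapped chain, and let $g_n=\dim\ker H_{[1,n]}$.

(a) The series $\sum g_nt^n$ is rational. For fixed $d$ and $\gamma$ only finitely many such series occur.

(b) If all $g_n$ are nonzero, then $\lambda=\lim g_n^{1/n}$ is a weak Perron number. If $\lambda=1$, then $g_n$ is eventually a quasi-polynomial in $n$.

(c) Every weak Perron number arises in this way, for some $d$ and with $\gamma=1$.
\end{corollary}

\begin{proof}
For $0\le a<\ell$ and $m\ge1$, add $a$ trivial sites on the right of the chain of length $(m+1)\ell-a$. Theorem~\ref{transfer} gives $e,e^{(a)}\in\EE$, independent of $m$, such that
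$$g_{(m+1)\ell-a}=\alpha\,M(e)^{m-1}M(e^{(a)})\,\beta .$$
So $\sum g_nt^n$ is the quotient of an integer polynomial by $\det(1-t^\ell M(e))$. There are finitely many choices for $e$, for the $e^{(a)}$, and for $g_0,\dots,g_\ell$. This proves (a).

The limit in (b) exists because $g_{m+n}\le g_mg_n$. The reciprocals of the poles of the series are algebraic integers of modulus at most $\lambda$, and they form a set which is closed under conjugation. By Pringsheim's theorem, $\lambda$ is one of them. If $\lambda=1$, they are all roots of unity by Kronecker's theorem. This proves (b).

For (c), take a finite directed graph whose adjacency matrix has spectral radius $\lambda$. Index a basis of $\C^d$ by its edges, and let $h$ project onto the span of the pairs of edges that are not consecutive. The translates of $h$ commute, so the chain is $1$-gapped, and $g_n$ is the number of paths of length $n$.
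\end{proof}

\begin{remark}
The series in (a) is the Hilbert series of the quadratic algebra with generators $\C^d$ and relations $\operatorname{ran}h$. Hence a quadratic algebra with irrational Hilbert series, such as the one in \cite{She}, gives a gapless chain for every inner product on the generators. The same holds for every quadratic algebra of intermediate growth. The finiteness statement in (a) is an analytic analogue of the finiteness theorem for Hilbert series of Koszul algebras in \cite{PP}.
\end{remark}

Finally, we prove the conclusion of Proposition~\ref{FGrank} for pairs of edge algebras and their defining representations, without assuming (FG).

\begin{theorem}\label{kunneth}
Let $E$ and $E'$ be the edge algebras of two systems on $\{1,2,\dots\}$ of bounded local dimension whose moduli tend to zero. Then for every $z\in K_0(E\ot E')$ the matrix $(z(\pi_n,\pi'_{n'}))_{n,n'\ge0}$ has finite rank.
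\end{theorem}

\begin{proof}
We may assume that all sites of both systems are $\C^d$. Choose $\ell$ such that both moduli are at most $\ep$ at $\ell$, and let $W$ and $\EE$ be as before. It suffices to treat the class of a projection $p\in M_N(E\ot E')$. Write $p_{n,n'}$ for its image under $\pi_n\ot\pi'_{n'}$.

Approximating $p$ by sums of elementary tensors, we find $r\ge1$ such that
\begin{equation}\label{local}
\|p_{n,n'}-P_n\,p_{m,n'}\|\le\ep\qquad\text{for all $n\ge m\ge r$ and all $n'$,}
\end{equation}
and such that the same holds with the roles of the two systems exchanged. Fix $m,m'\ge r+2\ell$. We will show that the matrix
\begin{equation}\label{block}
\bigl(\rank p_{m+j\ell,\;m'+j'\ell}\bigr)_{j,j'\ge1}
\end{equation}
has finite rank. This is enough, because $\ell^2$ such matrices exhaust the index matrix apart from finitely many rows and columns.

In the first system put $B_j=[m+(j-1)\ell+1,\,m+j\ell]$ for $j\ge-1$. For $j\ge0$ put $f_j=P_{B_{j-1}\cup B_j}$, and choose $e_j\in\EE$ within $\ep$ of $f_j$. Define $B'_j$, $f'_j$ and $e'_j$ in the same way in the second system. Let $\bar p=p_{m,m'}$.

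Let $(\HH,q)$ be any $e_0$-boundary, and let $q$ act on $\HH$ and on the sites in $B_0$. By \eqref{local} and the choice of $\ell$ and $e_0$,
$$\|\bar p-e_0\,P_{m-\ell}\,p_{r,m'}\|\le3\ep .$$
The contraction $P_{m-\ell}\,p_{r,m'}$ commutes with $q$. Hence $\|[q,\bar p]\|\le\eta+12\ep$. The same bound holds for any $e'_0$-boundary $(\HH',q')$ attached to the second system. The idempotent $Q=qq'$ therefore satisfies $\|Q\|\le4$ and $\|[Q,\bar p]\|\le1/20$. By \eqref{square}, the idempotent
$$U(q,q')=\chi(Q\bar pQ)$$
is defined.

Take for $q$ and $q'$ the universal boundaries. Then $U(q,q')$ is a matrix over the closure of the algebraic tensor product of $\A_{e_0}$ and $\A_{e'_0}$ in $B(\HH_{e_0}\ot\HH_{e'_0})$. Let $a$ be the sum of its diagonal entries. Product functionals are bounded for the spatial norm, so
$$B(\psi,\psi')=\bigl(\psi|_{\A_{e_0}}\ot\psi'|_{\A_{e'_0}}\bigr)(a)$$
is a bounded bilinear form on $\XX^*\times\XX^*$. If $e_0w$ and $e'_0w'$ are compatible, then
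$$B(\varphi_w,\varphi_{w'})=\rank U(q_w,q_{w'}).$$
Otherwise $B(\varphi_w,\varphi_{w'})=0$. By \eqref{orbit} and Theorem~\ref{borel}, the integer matrix $(B(\varphi_w,\varphi_{w'}))_{w,w'}$ has finite rank.

It remains to identify \eqref{block} with a submatrix. Take $w=e_1\cdots e_j$ and $w'=e'_1\cdots e'_{j'}$, and put $n=m+j\ell$, $n'=m'+j'\ell$. By Lemma~\ref{actual}(c), we can deform $w$ to $f_1\cdots f_j$ and $w'$ to $f'_1\cdots f'_{j'}$. By Lemma~\ref{actual}(a), the words $e_0w$ and $e'_0w'$ stay compatible during the deformation. So the rank of $U(q_w,q_{w'})$ does not change. At the end of the deformation, Lemma~\ref{actual}(b) gives
$$Q=P_{[m-\ell+1,n]}\,P'_{[m'-\ell+1,n']} .$$
Since $\bar p=P_mP'_{m'}\bar p$, the operator $Q\bar p$ is within $2\ep$ of $P_nP'_{n'}\bar p$. By \eqref{local} and its symmetric version, the latter is within $2\ep$ of $p_{n,n'}$. As $p_{n,n'}Q=p_{n,n'}$, the selfadjoint operator $Q\bar pQ$ is within $4\ep$ of the projection $p_{n,n'}$. Therefore $\chi(Q\bar pQ)$ and $p_{n,n'}$ have the same rank, and
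$$\rank p_{n,n'}=B(\varphi_w,\varphi_{w'}).\qedhere$$
\end{proof}

\section{Open questions}

1. Does the conclusion of Corollary~\ref{prediction} hold when the dimensions of the spaces $V_i$ are unbounded? A counterexample would answer Dadarlat's question in the negative, and it would produce a nuclear C*-algebra that fails the UCT.

2. Does the edge algebra of a gapped chain of bounded local dimension satisfy (FG), or even the UCT? Does it embed in the CAR algebra?

3. How does the least possible $R$ in Theorem~\ref{transfer} depend on $d$ and $\gamma$?

\end{document}
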